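\documentclass[aps,prl,reprint,amssymb,amsmath]{revtex4-2}

\begin{document}

\title{Single-Shot Optical Neural Networks of Arbitrary Depth\\ from Quantized Pulse Areas in Waveguide QED}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Transient dynamics in waveguide QED can supply the weighting, summation and activation of a neural network without electronic conversion. The evidence so far comes from simulations of shallow networks, which do not bound the quantum error of a single run. Here we construct an architecture in which this error is controlled analytically. Each activation consists of $N$ collectively radiating atoms, which round the area of a pulse to a multiple of a fixed quantum. We prove that the transmitted light differs from the classical pulse by a number of photons whose exponential tail bound is independent of $N$. A phase-sensitive integrator carries this bound through any number of layers. Every threshold or integer ReLU network of size $S$ is then evaluated exactly, in one shot, with probability $1-\delta$. At fixed connectivity and precision, $N=O[\ln(S/\delta)]$ suffices at any depth. We also prove universal approximation in the presence of quantum noise, and a speed limit that the architecture attains in its scaling with $\delta$.
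\end{abstract}

\maketitle

\emph{Introduction.---}The growing cost of machine learning has renewed interest in hardware that computes through its own dynamics. Optical neural networks are attractive because interference performs matrix operations at high bandwidth~\cite{Shen,Lin}. They must, however, pass each signal through a nonlinearity many times without losing it in quantum noise. Shot noise in such networks has been studied numerically~\cite{Hamerly,Matuszewski}, and an experiment with few-photon activations reached $98\%$ on MNIST by using photodetection as the nonlinearity~\cite{Ma}. All-optical neurons based on nonlinear resonators~\cite{Tezak} and on atoms in cavities~\cite{Zhu} have been proposed. A universality theorem exists for a class of classical optical systems, with a simulated MNIST accuracy of $98.42\%$~\cite{Savinson}, but it does not treat quantum fluctuations.

Waveguide quantum electrodynamics (WQED) offers a way to compute directly on traveling pulses. Cao, Zeng, Nori, and Xiang~\cite{Cao} encoded numbers in pulse areas and built a neuron from a giant cavity, a critical-gain integrator and one two-level system (TLS). Their simulations give $97.60\%$ on MNIST, with two hidden layers, classical convolutional preprocessing, and an output defined as an expectation value. Pulse areas have a further property that was not used there: resonant media tend to quantize them. This is known semiclassically for extended media~\cite{McCall}, thin films~\cite{Rupasov,Benedict,Khadzhi} and cavities~\cite{Chaneliere}, and its Josephson counterpart underlies single-flux-quantum logic~\cite{Likharev}. For collective emitters, mean-field theory becomes exact as $N\to\infty$~\cite{Carollo}, and the steady-state radiation can be nearly coherent~\cite{Somech}. A computation, however, needs the probability of rare errors at finite $N$. Can area quantization make a deep, transient optical network reliable in every single run?

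In this work, we show that it can. We keep the area encoding and the three-stage neuron of Ref.~\cite{Cao}, but make the integrator phase sensitive and replace the TLS by a superradiant ensemble~\cite{Dicke}. Three results follow. The first is a quantum area theorem, valid for every $N$ and in the presence of single-atom decoherence. The second is a single-shot error bound for networks of any depth. The third is a speed limit, which also applies to single-TLS activations and shows why the ensemble is useful. All three hold in Markovian input-output theory~\cite{Gardiner}, with no factorization or linearization of the atomic dynamics. Complete derivations are in the appended Supplemental Material (SM).

\emph{Model.---}Signals travel in chiral waveguides, in time slots of length $T$. For a field with $[c(t),c^\dagger(t')]=\delta(t-t')$, the value carried by a slot is the observable
\begin{equation}
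Y=\frac{\sqrt\gamma}{2\pi}\int_0^T[c(t)+c^\dagger(t)]\,dt ,
\label{Y}
\end{equation}
where $\gamma$ is the coupling rate of one atom to one waveguide. A coherent pulse of real area $\mathcal A$ has $\langle Y\rangle=\mathcal A/\mathcal A_0$, with $\mathcal A_0=\pi/\sqrt\gamma$. Its variance is
\begin{equation}
\sigma^2=\frac{\tau}{4\pi^2N},\qquad \tau\equiv N\gamma T .
\label{sigma}
\end{equation}
Each real datum $x_i$ enters as a coherent pulse of area $x_i\mathcal A_0$.

The network to be executed is any directed acyclic graph with
\begin{equation}
z_j=\beta_j+\sum_i w_{ji}y_i,\qquad y_j=\mathrm{round}(z_j),
\label{net}
\end{equation}
and $y_i=x_i$ at the inputs. Weights and biases are real. The fan-in is at most $D$, the fan-out is at most $F$, and $|w_{ji}|\le w$. Output nodes are homodyne detectors that read a weighted sum $z_j$. We denote by $S$ the number of neurons and detectors. An input has \emph{margin} $m\in(0,1/4]$ if the $z_j$ of every neuron is at least $m$ away from the half-integers.

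\emph{Neuronal synapses.---}Each outgoing pulse is divided into $F$ equal branches. The branch from $i$ to $j$ passes an element with real transmission amplitude $w_{ji}/w$ and is delayed into its own slot. Any tunable element that is flat over the signal bandwidth will do, such as an interferometer or a sufficiently broad giant cavity~\cite{Cao}. Adding the slots that reach node $j$, multiplying by $w\sqrt F$ and including the bias gives
\begin{equation}
Z_j=\beta_j+\sum_i w_{ji}Y_i+\nu_j .
\label{Z}
\end{equation}
The term $\nu_j$ collects the vacuum entering the unused ports. It is a centered Gaussian with variance $\sum_i(Fw^2-w_{ji}^2)\sigma^2\le DFw^2\sigma^2$. Known propagation loss only increases the effective $F$.

\emph{Synaptic summation.---}A storage cavity $a$ is coupled to a bad cavity $b$ of linewidth $\kappa_b$, which receives the signal. We combine parametric pair creation with a beam-splitter coupling of equal strength, $H=i\Omega(a-a^\dagger)(b+b^\dagger)$, as in back-action-evading measurements~\cite{Clerk}. The quadrature $b+b^\dagger$ commutes with $H$, and in the bad-cavity limit it equals $-2(c_{\rm in}+c_{\rm in}^\dagger)/\sqrt{\kappa_b}$. Hence
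\begin{equation}
\dot a=\sqrt G\,(c_{\rm in}+c_{\rm in}^\dagger),\qquad G=4\Omega^2/\kappa_b .
\label{int}
\end{equation}
This is the integrator of Ref.~\cite{Cao} with the idler noise replaced by the conjugate of the signal. It discards the imaginary part of the area, so phase errors are not passed on.

Starting from vacuum, the cavity is displaced by a real amplitude proportional to $Z_j$, with the bias supplied by a coherent drive. The coupling $H$ is then turned off. The cavity emits at rate $2/T_p$ for a time $T_p$, and the remainder is dumped. We choose $G$ so that the emitted area is $Z_j\mathcal A_0$.

Although nothing is measured between layers, the network has exactly the statistics of a classical random process (SM, Sec.~S1). In this process $Z_j$ is computed from Eq.~\eqref{Z}. Then $Y_j$ is drawn from the full quantum output distribution of one activation driven by a coherent pulse of area $Z_j\mathcal A_0$. It remains to control that distribution.

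\emph{Nonlinear activation.---}The activation consists of $N$ atoms, initially in the ground state. They couple in phase, each at rate $\gamma$, to the signal waveguide and to a drain waveguide. For a real incident envelope $\epsilon(t)$,
\begin{align}
\dot\rho&=\sqrt\gamma\,\epsilon\,[J_+-J_-,\rho]+2\gamma\mathcal D[J_-]\rho+\sum_{l=1}^N\mathcal L_l\rho,\nonumber\\
c_{\rm out}&=c_{\rm in}-\sqrt\gamma J_- .
\label{ME}
\end{align}
Here $J_\pm=\sum_l\sigma_\pm^{(l)}$ and $\mathcal D[K]\rho=K\rho K^\dagger-\frac12\{K^\dagger K,\rho\}$. The $\mathcal L_l$ are arbitrary single-atom Lindbladians, which may describe unguided decay, dephasing and detuning. We assume only that $\|\mathcal L_l^\dagger(P)\|\le\Gamma'$ for every single-atom projector $P$.

The semiclassical description~\cite{Rupasov,Benedict} is an overdamped pendulum,
\begin{equation}
\dot\theta=2\sqrt\gamma\,\epsilon(t)-N\gamma\sin\theta,\qquad\theta(0)=0,
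\label{pend}
\end{equation}
with transmitted envelope $\dot\theta/(2\sqrt\gamma)$. An input of area $Z\mathcal A_0$ thus leaves with the value $f(Z)=\theta(T)/2\pi$. Because the pendulum comes to rest after a whole number of turns, $f$ is close to a staircase.

We use Eq.~\eqref{pend} only as a reference. Let $\tilde c=c_{\rm out}-\dot\theta/(2\sqrt\gamma)$, and let $M=\int_0^T\tilde c^\dagger\tilde c\,dt$ count the photons by which the exact output departs from the classical pulse.

\textbf{Theorem 1} (quantum area theorem). \emph{Define}
\begin{equation}
I=N\gamma\int_0^T(1-\cos\theta)\,dt,\qquad B=\ln2+\frac{\tau\Gamma'}{\gamma}.
\end{equation}
\emph{For every $N$, every real drive and every $0<\zeta\le e^{-I}/3$,}
\begin{equation}
\big\langle(1+\zeta)^M\big\rangle\le e^B .
\label{M}
\end{equation}
\emph{The area error $\xi=Y-f(Z)$ obeys, for all real $\lambda$,}
\begin{equation}
\langle e^{\lambda\xi}\rangle\le\exp\!\big[B+\tfrac12(1+2/\zeta)\sigma^2\lambda^2\big].
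\label{mgf}
\end{equation}

For a given pulse shape in the scaled time $N\gamma t$, neither $I$ nor $B$ depends on $N$. The pulse contains of order $N$ photons, yet its nonclassical part contains of order one. Equation~\eqref{mgf} bounds all errors, including the rare events in which the collective spin slips by a full turn.

To obtain a regular staircase we take $N\gamma T_p=m/2$. If $|Z-k|\le\frac12-\frac34m$ for an integer $k$, then (SM, Sec.~S3)
\begin{equation}
|f(Z)-k|\le\frac{e^{-\tau}}{5m},\qquad \frac{e^{-I}}{3}\ge m^2 .
\label{stair}
\end{equation}
Thus the incoming error is erased exponentially in $\tau$. It is replaced by fresh noise of size $O(N^{-1/2})$.

\emph{Architecture and results.---}We now connect the three modules according to the graph of Eq.~\eqref{net}, enlarging $w$ if necessary so that $w\ge m$. A layer takes at most $D$ slots for summation and one for activation.

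\textbf{Theorem 2} (single-shot inference). \emph{Let $\tau=\ln(4Dw/m^2)$ and $v=1+2/m^2$, and suppose that}
\begin{equation}
N\ge\frac{25\,Dw^2\tau}{\pi^2m^2}\Big[(F+v)\ln\frac{4S}{\delta}+vDB\Big].
\label{N}
\end{equation}
\emph{For every input of margin $m$, a single run satisfies $|Z_j-z_j|\le m/4$ at all nodes with probability at least $1-\delta$.}

In particular, a detector attached to neuron $i$ with weight $w$ returns $y_i$ exactly after rescaling and rounding. The depth enters only through $\ln S$. A neuron stores at most $25NZ_j^2/m$ photons on average, so the signal energy per neuron is also logarithmic in $S/\delta$.

Standard quantized networks have a margin on every input. For an integer $-R\le p<R$ with $R\ge2$, the threshold function $\Theta(p)=\mathbf 1[p\ge0]$ is a single neuron,
\begin{equation}
\Theta(p)=\mathrm{round}\Big(\frac12+\frac{p+1/2}{R}\Big),\qquad m=\frac1{2R}.
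\end{equation}
The margin can instead be held at $1/4$ by using $\lfloor p/2\rfloor=\mathrm{round}(p/2-1/4)$. For $-2^q\le p<2^q$, iterating this neuron gives $p_l=\lfloor p/2^l\rfloor$. Then $\Theta(p)=1+p_q$ and
\begin{equation}
\max(p,0)=\sum_{l=0}^{q-1}2^l\Big\lfloor\frac{p_l-2p_{l+1}+1+p_q}{2}\Big\rfloor ,
\end{equation}
because each floor equals the $l$th bit of $p$ if $p\ge0$ and vanishes otherwise. An integer ReLU unit therefore costs at most $2q+2$ neurons.

The gates $\mathrm{NAND}(x,y)=\mathrm{round}[5/4-(x+y)/2]$ and $\mathrm{COPY}(x)=\mathrm{round}(1/4+x/2)$ build any Boolean circuit with $D=F=2$, $w=1/2$ and $m=1/4$. For such circuits $\tau=\ln64$, and Eq.~\eqref{N} holds whenever
\begin{equation}
N\ge3000\ln(4S/\delta)+5600B .
\label{Nbool}
\end{equation}

The optical network consequently inherits the accuracy of a trained digital one, with no retraining. For example, Ref.~\cite{BNN} reports $99.04\%$ on MNIST without convolution or preprocessing, using three hidden layers of 4096 sign neurons with weights $\pm1$. Each of these neurons thresholds an integer, and the class is read from ten integer scores. With $\delta=10^{-4}$, Theorem~2 gives an expected single-shot accuracy of at least $99.03\%$, quantum noise included. This number follows from the theorem and the published benchmark, and is not a simulation. The network is much larger than that of Ref.~\cite{Cao}.

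Analog tasks need no margin assumption. Take any continuous function on a compact subset of $\mathbb R^n$ and any tolerance $\varepsilon>0$. There is a network with one hidden layer whose single-shot output, for every input, is within $\varepsilon$ of the function with probability $1-\delta$. It needs $N=O[\ln(2/\delta)]$, with a constant that depends on the function and on $\varepsilon$ (SM, Sec.~S4).

Finally, we ask whether fewer resources could suffice. Consider any feed-forward network with coherent inputs affine in the data, whose answer is the sign of an affine function of the measured output quadratures. Its linear stages may be either ours or those of Ref.~\cite{Cao}; in the latter case the detectors observe the output neurons directly. Let it contain $S_a$ activations of at most $N$ atoms each. Every atom couples to the outgoing waveguide at a rate of at most $\gamma$, and the light of each activation is collected for a time $T$.

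\textbf{Theorem 3} (speed limit). \emph{If such a network computes XOR with single-shot error at most $\delta$ on all four inputs, then}
\begin{equation}
S_aN^2\gamma T\ge\ln\frac1{4\delta}.
\label{limit}
\end{equation}

Our architecture computes XOR with three neurons (NAND, OR and AND). It has $S_aN^2\gamma T=3N\ln64=O[\ln(1/\delta)]$, which matches Eq.~\eqref{limit} up to a constant. Its $n=3N$ atoms need a slot $T<13/(n\gamma)$. The same atoms used as single-TLS activations need $T\ge\ln(1/4\delta)/(n\gamma)$, for any wiring and any training. The ratio of the two times diverges as $\delta\to0$. The logarithmic photon number is also necessary: by the Helstrom bound~\cite{Helstrom}, two coherent inputs of at most $\bar n$ photons each cannot be distinguished with error below $e^{-4\bar n}/4$.

\emph{Feasibility and Architectural Features.---}Equation~\eqref{ME} describes atoms at integer-wavelength spacing along a waveguide, or an ensemble in a symmetric two-port bad cavity. Superradiant emission into cavities has been observed with about $10^5$ strontium atoms~\cite{Norcia} and with far larger solid-state spin ensembles~\cite{Angerer}. By Eq.~\eqref{Nbool}, $N=2\times10^5$ suffices for $10^{12}$ gates with total failure probability $10^{-9}$, even when $\Gamma'=\gamma$. Wide layers cost more. For $D=F=128$, $w=1/2$, $m=1/4$, $S=1/\delta=10^4$ and $\Gamma'=0$, Eq.~\eqref{N} asks for about $7\times10^7$ atoms.

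The area quantum $\mathcal A_0$ does not depend on $N$, so the signal levels are insensitive to the atom number. Single-atom decoherence enters only through $B$ and need not be weak compared with $\gamma$. A calibration error of up to $m/10$ in each $Z_j$ is tolerated if $N$ is multiplied by four.

The results have definite limits. We assume uniform coupling, vacuum at unused ports and classical pumps, and we do not count the pump energy. The pulse bandwidth and Rabi frequency must lie within the Markovian bandwidth of the components, which caps the useful collective speedup. Our constants are sufficient rather than tight. Optimality is claimed only for the dependence on $\delta$ at fixed network size.

\emph{Conclusion.---}We have shown that a transient WQED network can evaluate neural networks of any depth with a guaranteed single-shot error. Collective emission restores each pulse area to an integer, and the quantum area theorem makes failures of this restoration exponentially rare in $N$. The reliability of an all-optical network can therefore be fixed in advance from its size, connectivity and precision. Reducing the cost of wide layers is the main open problem.

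\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplemental Material}

\subsection*{S1. Exact reduction to a classical process}

Beam splitters with real amplitudes mix the quadratures $c+c^\dagger$ only among themselves. Equation~\eqref{Z} is therefore an identity between commuting operators: the $Y_i$ of the emitted pulses and the quadratures of the unused ports.

The quadratures $c(t)+c^\dagger(t)$ at different times also commute. The propagator belonging to Eq.~\eqref{int} thus needs no time ordering, and equals $\exp[\sqrt G(a^\dagger-a)\int(c_{\rm in}+c_{\rm in}^\dagger)dt]$. Including the bias, it is
\begin{equation}
U_j=\exp[g\,(a_j^\dagger-a_j)Z_j]
\end{equation}
with a real constant $g$. The light that has passed the integrator is discarded.

Once pulse $i$ has been emitted, it enters the later evolution and the final measurements only through $Y_i$. This operator commutes with every later propagator and with the measured observables. Measuring it immediately therefore changes no output probability. The same holds for the quadratures of the unused ports, which we may measure at the outset.

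Given these outcomes, $Z_j$ is a number, and $U_j$ prepares the coherent state $|gZ_j\rangle$. Linear emission turns this state into a coherent pulse, in a product state with the dumped remainder. Induction along the graph gives the classical process described in the main text.

A stored amplitude $\alpha$, emitted at rate $2/T_p$ for a time $T_p$, produces the area $\sqrt{2T_p}(1-e^{-1})\alpha$. Setting this equal to $Z\mathcal A_0$, with $T_p=m/(2N\gamma)$, gives
\begin{equation}
\alpha^2=\frac{\pi^2}{(1-e^{-1})^2}\frac{NZ^2}{m}\le\frac{25NZ^2}{m}.
\end{equation}

\subsection*{S2. Proof of Theorem 1}

We count atomic excitations relative to the mean-field state, an idea taken from rigorous mean-field theory~\cite{Rodnianski,Pickl}. Here the count is exponentially weighted and coupled to the photon statistics. The left side of Eq.~\eqref{M} increases with $\zeta$, so it suffices to prove that equation for $\zeta=e^{-I}/3$. Put $\eta=\zeta/2$.

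\emph{Comoving frame.---}Let $U=\exp[\theta(J_+-J_-)/2]$, and let $\hat n=J_z+N/2$ count the excited atoms. Rotating each atom gives
\begin{equation}
U^\dagger J_-U=\frac N2\sin\theta+K,\qquad K=K_-+K_0+K_+,
\end{equation}
where
\begin{equation}
K_-=\cos^2\frac\theta2\,J_-,\qquad K_0=-\sin\theta\,\hat n,\qquad K_+=-\sin^2\frac\theta2\,J_+ .
\end{equation}
For real $r$ one has $\mathcal D[K+r]\rho=\mathcal D[K]\rho+\frac r2[K-K^\dagger,\rho]$, and here $K-K^\dagger=J_--J_+$. In the equation for $U^\dagger\rho U$, the commutator with $J_+-J_-$ therefore has the coefficient
\begin{equation}
\sqrt\gamma\,\epsilon-\tfrac12N\gamma\sin\theta-\tfrac12\dot\theta ,
\end{equation}
which vanishes by Eq.~\eqref{pend}. The generator in this frame is exactly $2\gamma\mathcal D[K]+\sum_l\tilde{\mathcal L}_l$. Since $U$ is a product of single-atom rotations, the $\tilde{\mathcal L}_l$ are local and obey the same bound $\Gamma'$.

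The field $\tilde c$ is a vacuum input minus $\sqrt\gamma K$. By photodetection theory~\cite{Wiseman}, weighting each of its counts by $1+\zeta$ gives $\langle(1+\zeta)^M\rangle=\mathrm{Tr}\,\varrho(T)$, where
\begin{equation}
\dot\varrho=2\gamma\Big[(1+\eta)K\varrho K^\dagger-\tfrac12\{K^\dagger K,\varrho\}\Big]+\sum_l\tilde{\mathcal L}_l\varrho .
\label{tilt}
\end{equation}
The initial state has $\hat n=0$, and $\varrho(t)$ is positive at all times.

\emph{Operator inequality.---}For $\eta<h\le1$, set $\chi=\sqrt{1+h}$ and $V=(1+h)^{\hat n+1}$. Define
\begin{align}
A&=V^{1/2}KV^{-1/2}=\chi^{-1}K_-+K_0+\chi K_+,\\
\tilde A&=V^{-1/2}KV^{1/2}=\chi K_-+K_0+\chi^{-1}K_+ .
\end{align}
Comparing coefficients shows that
\begin{equation}
\tilde A=(1+h)A-hC,\qquad C=K_0+(\chi+\chi^{-1})K_+ .
\end{equation}
The bracket in Eq.~\eqref{tilt} contributes $2\gamma\,\mathrm{Tr}[V^{1/2}QV^{1/2}\varrho]$ to $\frac{d}{dt}\mathrm{Tr}[V\varrho]$, with
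\begin{align}
Q&=(1+\eta)A^\dagger A-\tfrac12(A^\dagger\tilde A+\tilde A^\dagger A)\nonumber\\
&=-(h-\eta)A^\dagger A+\tfrac h2(A^\dagger C+C^\dagger A)
\le\frac{h^2}{4(h-\eta)}\,C^\dagger C .
\end{align}
The last step completes the square.

Next use $\chi+\chi^{-1}\ge2$ and the Cauchy--Schwarz inequality. For any vector $\psi$,
\begin{align}
\|C\psi\|&\le(\chi+\chi^{-1})\Big|\sin\frac\theta2\Big|\Big(\Big|\cos\frac\theta2\Big|\,\|\hat n\psi\|+\Big|\sin\frac\theta2\Big|\,\|J_+\psi\|\Big)\nonumber\\
&\le(\chi+\chi^{-1})\Big|\sin\frac\theta2\Big|\,\big\langle\psi\big|\hat n^2+J_-J_+\big|\psi\big\rangle^{1/2}.
\end{align}
On the full $2^N$-dimensional space, $J_-J_+=\mathbf J^2-J_z(J_z+1)\le(N-\hat n)(\hat n+1)$. Hence $\hat n^2+J_-J_+\le N(\hat n+1)$. With $(\chi+\chi^{-1})^2=(2+h)^2/(1+h)$, we obtain
\begin{equation}
2\gamma Q\le N\gamma(1-\cos\theta)\,\frac{h^2(2+h)^2}{4(h-\eta)}\,\frac{\hat n+1}{1+h}.
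\label{Q}
\end{equation}

For the local terms, write $V=(1+h)\bigotimes_l(1+hP_l)$, where $P_l$ projects onto the excited state of atom $l$. Then
\begin{equation}
\tilde{\mathcal L}_l^\dagger(1+hP_l)=h\,\tilde{\mathcal L}_l^\dagger(P_l)\le\Gamma'\le\Gamma'(1+hP_l).
\end{equation}
The other tensor factors are positive, so $\sum_l\tilde{\mathcal L}_l^\dagger(V)\le N\Gamma'V$.

\emph{Choice of the weight.---}Let $h$ depend on time, so that $\dot V=\dot h\,(\hat n+1)V/(1+h)$. This term cancels the right side of Eq.~\eqref{Q} if
\begin{equation}
\dot h=-N\gamma(1-\cos\theta)\,\frac{h^2(2+h)^2}{4(h-\eta)},\qquad h(0)=1 .
\label{h}
\end{equation}
We must check that $h$ stays above $\eta$ until time $T$. Let $h_*=\eta/(1-\eta/2)$, which lies between $\eta$ and $1$. Substituting $r=h/(2+h)$ gives
\begin{align}
\int_{h_*}^1\frac{4(h-\eta)}{h^2(2+h)^2}\,dh
&=\int_{\eta/2}^{1/3}\Big[\frac{1-r}{r}-\frac{\eta(1-r)^2}{2r^2}\Big]dr\nonumber\\
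&\ge\ln\frac{2}{3\eta}-\frac13-1=I+\ln4-\frac43>I .
\end{align}
By separation of variables in Eq.~\eqref{h}, the same integral taken from $h(t)$ to $1$ is at most $I$. Thus $h(t)>h_*$ on $[0,T]$.

It follows that $\frac{d}{dt}\mathrm{Tr}[V\varrho]\le N\Gamma'\,\mathrm{Tr}[V\varrho]$. Since $V\ge1$ and $\mathrm{Tr}[V\varrho]=2$ at $t=0$,
\begin{equation}
\mathrm{Tr}\,\varrho(T)\le2e^{N\Gamma'T}=e^B .
\end{equation}
This is Eq.~\eqref{M}.

\emph{From photon number to area.---}Now let $\zeta$ be any allowed value. The mode $u=T^{-1/2}\int_0^T\tilde c\,dt$ satisfies $\xi=\sigma(u+u^\dagger)$. Its number operator commutes with $M$, and $u^\dagger u\le M$. Evaluating matrix elements in the Fock basis shows that
\begin{equation}
(1+\zeta)^{-u^\dagger u}=(1+\zeta)\int\frac{d^2\alpha}{\pi}\,e^{-\zeta|\alpha|^2}|\alpha\rangle\langle\alpha| .
\end{equation}
For real $s$, let $O=e^{su}(1+\zeta)^{-u^\dagger u/2}$. Then
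\begin{equation}
OO^\dagger=e^{s^2/\zeta}(1+\zeta)\int\frac{d^2\alpha}{\pi}\,e^{-\zeta|\alpha-s/\zeta|^2}|\alpha\rangle\langle\alpha| .
\end{equation}
This is $e^{s^2/\zeta}$ times a displaced copy of $(1+\zeta)^{-u^\dagger u}$, so its norm is $e^{s^2/\zeta}$. Because $\|O^\dagger O\|=\|OO^\dagger\|$,
\begin{equation}
e^{s(u+u^\dagger)}=e^{s^2/2}e^{su^\dagger}e^{su}\le e^{s^2(1/2+1/\zeta)}(1+\zeta)^{u^\dagger u}.
\end{equation}
Taking $s=\lambda\sigma$ and using Eq.~\eqref{M} gives Eq.~\eqref{mgf}. \hfill$\square$

\subsection*{S3. The staircase}

Let $\phi=\theta-2\pi k$ and $\phi_0=|\phi(T_p)|$. During the pulse, the drive advances $\theta$ by $2\pi Z$. The damping term changes it by at most $N\gamma T_p=m/2$. Therefore
\begin{equation}
\phi_0\le\pi-\frac{3\pi m}{2}+\frac m2\le\pi-\frac{4\pi m}{3}.
\end{equation}
After the pulse, $\dot\phi=-N\gamma\sin\phi$, so $\tan(\phi/2)$ decays at the rate $N\gamma$. Using $\tan(\phi_0/2)\le\cot(2\pi m/3)\le3/(2\pi m)$ and $m\le1/4$, we find
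\begin{equation}
|f(Z)-k|=\frac{|\phi(T)|}{2\pi}\le\frac{1}{\pi}\tan\frac{\phi_0}{2}\,e^{m/2-\tau}\le\frac{3e^{1/8}}{2\pi^2m}\,e^{-\tau}\le\frac{e^{-\tau}}{5m}.
\end{equation}

The pulse contributes at most $m$ to $I$. The free decay contributes at most $\int_0^{\phi_0}\tan(\phi/2)\,d\phi=-\ln\cos^2(\phi_0/2)$. By concavity, $\sin(2\pi m/3)\ge2m$ for $m\le1/4$. Hence
\begin{equation}
e^{-I}\ge e^{-m}\sin^2\frac{2\pi m}{3}\ge4e^{-1/4}m^2\ge3m^2 .
\end{equation}
This proves Eq.~\eqref{stair}.

\subsection*{S4. Proof of Theorem 2 and of universal approximation}

We work with the classical process of Sec.~S1 and order the nodes so that each follows its predecessors. Call node $i$ good if $|Z_i-z_i|\le m/4$. A good neuron has $|Z_i-y_i|\le\frac12-\frac34m$, so Eq.~\eqref{stair} applies with $k=y_i$.

Define $\tilde\xi_i=Y_i-f(Z_i)$ for a good neuron, $\tilde\xi_i=0$ for any other neuron, and $\tilde\xi_i=Y_i-x_i$ for an input. Condition on all the $\nu_j$ and on all earlier outputs. This fixes $Z_i$, and Theorem~1 with $\zeta=m^2$ gives
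\begin{equation}
\mathbb E\big[e^{\lambda\tilde\xi_i}\,\big|\,\text{past}\big]\le e^{B+v\sigma^2\lambda^2/2}.
\end{equation}
The bound holds trivially in the other two cases.

Let $E_j=\sum_iw_{ji}\tilde\xi_i$. Iterated conditioning yields $\mathbb E\,e^{\lambda E_j}\le\exp(DB+Dvw^2\sigma^2\lambda^2/2)$. Put $L=\ln(4S/\delta)$. By Chernoff's inequality, each of the bounds
\begin{equation}
|E_j|\le w\sigma\sqrt{2Dv(L+DB)},\qquad|\nu_j|\le w\sigma\sqrt{2DFL}
\label{chern}
\end{equation}
fails with probability at most $2e^{-L}$. By the union bound, which needs no independence, all of them hold together with probability at least $1-4Se^{-L}=1-\delta$. On this event, Eqs.~\eqref{sigma} and \eqref{N} give
\begin{equation}
(|E_j|+|\nu_j|)^2\le4Dw^2\sigma^2\big[(F+v)L+vDB\big]\le\frac{m^2}{25}.
\end{equation}

Suppose that all neurons before $j$ are good. Then Eqs.~\eqref{Z} and \eqref{stair} imply
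\begin{equation}
|Z_j-z_j|\le Dw\,\frac{e^{-\tau}}{5m}+|E_j|+|\nu_j|\le\frac m{20}+\frac m5=\frac m4 .
\end{equation}
So $j$ is good, and induction proves the theorem. Multiplying $N$ by four reduces the term $m/5$ to $m/10$, which leaves $m/10$ for calibration errors. \hfill$\square$

For universal approximation, fix $\tau=\ln64$ and $N\gamma T_p=1/8$. In the scaled time $N\gamma t$, Eq.~\eqref{pend} does not contain $N$. Hence $f$ is independent of $N$, and it is Lipschitz by Gr\"onwall's inequality.

We have $|f(z)-z|\le\tau/2\pi$ and $f(0)=0$. If $f$ were a polynomial, it would therefore be $f(z)=z$. But Eq.~\eqref{stair} gives $|f(1/4)|\le1/80$, so $f$ is not a polynomial. For any continuous nonpolynomial $f$, the finite sums $\sum_jr_jf(\mathbf w_j\cdot\mathbf x+\beta_j)$ are uniformly dense in the continuous functions on a compact set~\cite{Leshno}. Fix such a sum within $\varepsilon/2$ of the target, and read it with one detector.

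For every drive, $I\le2\tau$. Theorem~1 thus applies to every value of $Z$ with $\zeta=e^{-2\tau}/3$. The bounds~\eqref{chern} then hold with $v=1+6e^{2\tau}$ and with no restriction to good neurons. Since $f$ is Lipschitz, the detector differs from the chosen sum by at most $C_0\sqrt{\ln(2/\delta)/N}$, with probability at least $1-\delta$. The constant $C_0$ depends only on the fixed network and on $\Gamma'/\gamma$. Taking $N\ge4C_0^2\ln(2/\delta)/\varepsilon^2$ completes the proof. \hfill$\square$

\subsection*{S5. Proof of Theorem 3}

With our integrator, the argument of Sec.~S1 lets us measure the whole homodyne record of each activation, because that record commutes with $Y_i$ and with all later evolution. By quantum filtering theory~\cite{Wiseman,Bouten}, the record obeys
\begin{equation}
dR=(2\epsilon+\mu)\,dt+dW,\qquad\mu=-\sqrt\gamma\,\langle J_++J_-\rangle_c .
\end{equation}
Here $W$ is a Wiener process and $\langle\cdot\rangle_c$ is the expectation conditioned on the past record. The atomic drift satisfies $\mu^2\le\gamma N^2$. The same bound holds for unequal couplings of at most $\gamma$.

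The integrator of Ref.~\cite{Cao} at critical gain displaces its cavity by a multiple of $\int(c_{\rm in}+d_{\rm in}^\dagger)dt$, where $d_{\rm in}$ is a vacuum idler. This operator commutes with its adjoint, and measuring it is heterodyne detection of $c_{\rm in}$. Passive linear optics maps coherent states to coherent states. Heterodyning all outputs of such optics is therefore equivalent to heterodyning its inputs and transforming the results linearly. The reduction of Sec.~S1 thus holds with heterodyne records for the hidden activations. Each such record is a pair of real currents with unit noise, and its atomic drift has squared length $2\gamma|\langle J_-\rangle_c|^2\le\gamma N^2/2$.

In both cases the drive $\epsilon$ is an affine function of the data, the earlier records and independent Gaussian noise. Let $\mathbb P$ be the law of all records and noises, taken in causal order. Let $\mathbb P_0$ be the law of the same process with every atomic drift deleted. The drifts are adapted and satisfy $\int|\mu|^2dt\le\Delta\equiv S_aN^2\gamma T$. Girsanov's theorem gives
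\begin{equation}
\Lambda\equiv\frac{d\mathbb P_0}{d\mathbb P}=\exp\Big(-\int\mu\cdot dW-\frac12\int|\mu|^2dt\Big).
\end{equation}
The quantity $\Lambda^2\exp(-\int|\mu|^2dt)$ is an exponential martingale of mean one, so $\mathbb E_{\mathbb P}\Lambda^2\le e^\Delta$.

Under $\mathbb P_0$ the network is linear. Its decision variable is Gaussian, with a mean $\ell(x_1,x_2)$ that is affine in the data. Therefore
\begin{equation}
\ell(0,0)+\ell(1,1)=\ell(0,1)+\ell(1,0).
\end{equation}
Let a positive value signify the answer $1$. An error probability below $1/2$ on all four inputs would make the right side positive and the left side nonpositive. So for some input the error event $\mathcal E$ has $\mathbb P_0(\mathcal E)\ge1/2$. For that input, the Cauchy--Schwarz inequality gives
\begin{equation}
\frac14\le\mathbb P_0(\mathcal E)^2\le\mathbb P(\mathcal E)\,\mathbb E_{\mathbb P}\Lambda^2\le\delta\,e^{\Delta},
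\end{equation}
which is Eq.~\eqref{limit}. \hfill$\square$

\end{document}
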